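\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{How to Make an Action Attractive in Any Menu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A designer wants to replace an action \(a\) with \(\hat a\) without losing anyone who chose \(a\) from a menu, whatever her belief and utility. Pease and Whitmeyer characterize the safe replacements for risk-averse agents when \(a\) has one rival. We characterize them for every finite menu and every class of utilities that is directed by risk aversion, which allows for arbitrary lower and upper bounds on risk aversion. There are exactly two kinds: a compromise with each rival, limited by the least risk-averse agent, and a move away from the rivals, limited by the most risk-averse agent. For compact classes of utilities, our hypothesis is also necessary for this characterization. For the class of all risk-averse utilities, the answer is explicit in monetary payoffs and extends to infinite menus.
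\end{abstract}

\maketitle
\noindent\textbf{\textit{JEL Classifications:}} D00; D81

\section{Introduction}

A firm that redesigns a product, a party that changes its candidate, and an agency that reforms a program share a worry: some of the people who chose the old option may not choose the new one. The designer seldom knows what those people believe. She may know something about their attitudes toward risk, for instance that nobody is extraordinarily risk averse. And her option usually has several competitors.

\citet{PW} ask which replacements \(\hat a\) of an action \(a\) are sure to lose nobody. In their main theorem there is one rival, \(b\), and the decision-maker (DM) may have any belief and any increasing concave utility. Apart from a condition that preserves strict preference, the answer is that \(\hat a\) must pay at least \(\lambda a+(1-\lambda)b\) in every state, for some \(\lambda\in[0,1]\). With several rivals, they show that this condition is needed against each of them under two further assumptions: every action is the unique best in some state (richness), and the menu is single-peaked. Their necessity arguments use arbitrarily risk-averse DMs.

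This paper asks the same question for an arbitrary menu and a general class of utilities. One might expect no simple answer. Which rivals matter depends on the DM's utility, and a rival that no risk-neutral DM would pick may be the closest competitor for a risk-averse one.

The answer is simple nonetheless. Our main result, Theorem \ref{main}, shows that a safe replacement takes one of two forms. In a \emph{compromise}, \(\hat a\) is at least as good, state by state, as a lottery between \(a\) and \(b\), for each rival \(b\). In a \emph{differentiation}, a lottery over \(\hat a\) and the rivals is at least as good, state by state, as \(a\). The same lotteries work for every utility. The theorem covers every finite menu and asks only that the class of utilities be directed by risk aversion.

It has two principal consequences. First, it solves the problem for risk-averse DMs (Theorem \ref{ra}). Richness and single-peakedness can both be dropped: the rival-by-rival condition is necessary and sufficient unless a single rival dominates \(a\), and in that case we identify the additional safe replacements. Second, it solves the problem when risk aversion is bounded on both sides (Corollary \ref{bounded}). Only the two extreme utilities matter, and the designer gains an option that is absent from the earlier theorem, namely to move \emph{away} from her rivals.

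The model of \citet{PW} allows any convex class of utilities, so it is natural to conjecture that the characterization holds for all such classes. It does not. Our second main result, Theorem \ref{converse}, shows that it holds for a compact class if and only if the class has a least and a most risk-averse member.

In \S\ref{apps} we return to two of their applications, smoking cessation and elections. In \S\ref{variants} we allow infinite menus, and we show that the characterization fails if beliefs are confined to a convex subset of the simplex.

\subsection{Related Work}

The closest work is \citet{PW}, whose model and definition we adopt. Their Theorems 3.1 and 3.3 and their Proposition 5.3 are special cases of our Theorem \ref{ra}. They also observe that a lower bound on risk aversion can be handled by a change of units. \citet{W24} studies what the rejection of one bet implies about another, and \citet{W25} asks which changes to a single-crossing menu lower every risk-averse DM's choice. \citet{PW23} hold the actions fixed and vary risk aversion.

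We borrow from the literature on dominance. Separating hyperplanes produce dominating mixtures in \citet{Fishburn} and \citet{Pearce}, as they do here. \citet{Weinstein} and \citet{BCMM} show that greater risk aversion enlarges the set of actions that some belief justifies, and \citet{CSW} characterize the payoff transformations with this effect, which may vary with the state. Lemma \ref{merge} is a version of that idea. The deletion procedure in \S\ref{s:ra} is an iterative form of the dominance test of \citet{Borgers}; \citet{Weinstein} studies the corresponding limit of extreme risk aversion. Those papers ask whether an action is ever optimal. We compare the sets of agents for whom two different actions are optimal, and the dichotomy in Lemma \ref{dich} is what links the two questions.

Classes with two-sided bounds on risk aversion go back to \citet{Meyer}, who compares known lotteries. The grids in the proof of Theorem \ref{converse} are modeled on the standard sequences of measurement theory \citep{KLST}.

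\section{Model}

The state space \(\Theta\) is compact and metrizable, and \(\Delta\) is the set of Borel probability measures on it. An action \(c\) is a bounded Borel function that pays \(c_\theta\in\R\) in state \(\theta\). It \emph{dominates} \(c'\) if \(c_\theta\ge c'_\theta\) for all \(\theta\). A \emph{mixture} of \(a\) and \(b\) is an action \(\lambda a+(1-\lambda)b\) with \(\lambda\in[0,1]\). We fix an action \(a\), a replacement \(\hat a\), and a nonempty finite set \(B\) of rivals, and we let
\[\A\coloneqq\Big\{\theta\colon a_\theta>\max_{b\in B}b_\theta\Big\}\quad\text{and}\quad\Low\coloneqq\{\theta\colon\hat a_\theta<a_\theta\}.\]

Let \(\U_\uparrow\) be the set of continuous, strictly increasing functions \(u\colon\R\to\R\), and let \(\U_{RA}\) be its concave members. The DM's utility lies in a nonempty class \(\U\subseteq\U_\uparrow\). A \emph{type} is a pair \((\mu,u)\in\Delta\times\U\). When the type is understood we write \(U(c)\coloneqq\E_\mu u(c_\theta)\). The type \emph{chooses} \(c\in\{a,\hat a\}\) if \(U(c)\ge\max_{b\in B}U(b)\), and \emph{strictly chooses} it if the inequality is strict.

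\begin{definition}
Action \(\hat a\) is \emph{\(B\)-superior} to \(a\) over \(\U\) if every type that chooses \(a\) chooses \(\hat a\), and every type that strictly chooses \(a\) strictly chooses \(\hat a\).
\end{definition}

The mean of a bounded random vector in \(\R^n\) lies in the convex hull of its range, so it is enough to check this definition for finitely supported beliefs. Let \(\Theta^*\) be the union of the supports of the finitely supported beliefs of types that choose \(a\). If even one type strictly chooses \(a\), then \(\Theta^*=\Theta\), since a little mass can be moved to any state. The distinction between the two sets matters only when \(a\) is never more than tied for best.

For a triple \(T=(x,y,z)\) with \(x<y<z\), let
\[\rho_u(T)\coloneqq\frac{u(y)-u(x)}{u(z)-u(x)}\in(0,1).\]
Following \citet{Pratt}, we say that \(v\) is \emph{more risk averse} than \(u\) on \(X\subseteq\R\), and \(u\) \emph{less risk averse} than \(v\), if \(\rho_v\ge\rho_u\) on all triples from \(X\). When \(X\) is not mentioned it is \(\R\). For finite \(X\), linear interpolation shows that this holds exactly when \(v=\phi\circ u\) on \(X\) for an increasing concave bijection \(\phi\colon\R\to\R\).

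\begin{definition}
The class \(\U\) is \emph{directed} if, for every finite \(X\subset\R\) and all \(u_1,\dots,u_k\in\U\), some member of \(\U\) is more risk averse on \(X\) than every \(u_i\), and some member is less risk averse on \(X\) than every \(u_i\).
\end{definition}

Any class with a least and a most risk-averse member is directed. As \(r\to\infty\), \(\rho_u(T)\) tends to \(1\) for \(u(x)=-e^{-rx}\) and to \(0\) for \(u(x)=e^{rx}\). Hence \(\U_\uparrow\) is directed, and so is every subclass of \(\U_{RA}\) that contains
\[\U_{CARA}\coloneqq\{x\mapsto x\}\cup\{x\mapsto-e^{-rx}\colon r>0\}.\]
Examples are the risk-averse utilities with convex marginal utility and those with nonincreasing absolute risk aversion.

\section{Robust Improvements}

We first define the two forms that an improvement can take.

\begin{definition}
Action \(\hat a\) is a \emph{compromise} if \(\hat a_\theta>\max_{b\in B}b_\theta\) for all \(\theta\in\A\) and, for each \(b\in B\), there is \(\lambda_b\in[0,1]\) with
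\begin{equation}\label{C}
u(\hat a_\theta)\ge\lambda_bu(a_\theta)+(1-\lambda_b)u(b_\theta)\quad\text{for all }\theta\in\Theta,\ u\in\U.
\end{equation}
It is a \emph{differentiation} if there are weights \(\sigma_0>0\) and \(\sigma_b\ge0\), summing to one, with
\begin{equation}\label{D}
\sigma_0u(\hat a_\theta)+\sum_{b\in B}\sigma_bu(b_\theta)\ge u(a_\theta)\quad\text{for all }\theta\in\Theta^*,\ u\in\U.
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let \(\U\) be directed. Action \(\hat a\) is \(B\)-superior to \(a\) over \(\U\) if and only if it is a compromise or a differentiation.
\end{theorem}

\begin{proof}
\((\Leftarrow)\) Take a type with a finitely supported belief that chooses \(a\). Its support lies in \(\Theta^*\). If \(\hat a\) is a differentiation, taking expectations in \eqref{D} gives
\[\sigma_0\left[U(\hat a)-U(a)\right]\ge\sum_{b\in B}\sigma_b\left[U(a)-U(b)\right]\ge0,\]
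so both weak and strict choice are preserved.

Now let \(\hat a\) be a compromise. If \(\hat a_\theta<a_\theta\), then \eqref{C} forces \(b_\theta\le\hat a_\theta\) for every \(b\). Thus
\begin{equation}\label{LA}
\Low\subseteq\A.
\end{equation}
Taking expectations in \eqref{C} gives \(U(\hat a)-U(b)\ge\lambda_b[U(a)-U(b)]\ge0\), so the type chooses \(\hat a\). Suppose it strictly chooses \(a\). If \(U(\hat a)\ge U(a)\) we are done, so assume that its belief puts positive mass on \(\Low\). If \(\lambda_b>0\), the preceding inequality gives \(U(\hat a)>U(b)\). If \(\lambda_b=0\), then \(\hat a\) dominates \(b\) and, by \eqref{LA}, pays strictly more on \(\Low\). Again \(U(\hat a)>U(b)\).

\((\Rightarrow)\) See Appendix \ref{mainproof}.
\end{proof}

Every singleton class is directed. Superiority over a completely arbitrary class is therefore characterized by applying the theorem to one utility at a time. Directedness is what allows the same weights to serve every utility.

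\subsection{Intuition}

Consider the types that strictly prefer \(a\) to \(\hat a\). None of them can be indifferent between \(a\) and its best rival, because the replacement would lose such a type. For a fixed utility their beliefs form a convex set, so this set lies entirely inside the region where \(a\) is chosen or entirely outside it. The set contains the point masses on \(\Low\), at which choice does not depend on the utility. So the same alternative holds for every utility.

In the first case, everyone who is hurt by the change likes \(a\) well enough to stay. Nobody ranks \(\hat a\) below both \(a\) and a rival, and this yields a compromise. In the second case, everyone who is hurt was choosing a rival anyway, and this yields a differentiation. At no point do we need to know which rival is the closest competitor.

\subsection{Risk-Averse Decision-Makers}\label{s:ra}

When risk aversion is unbounded, \(\Theta^*\) can be read off the payoffs. Start with \(\Theta\). As long as some rival pays at least as much as \(a\) in every remaining state and more in some, delete the states in which it pays more. No rival is used twice, so the procedure stops within \(|B|\) rounds. Let \(\Rem\) be the set of states that remain. The proof below shows that the order of deletion is immaterial.

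\begin{theorem}\label{ra}
Let \(\U_{CARA}\subseteq\U\subseteq\U_{RA}\). Action \(\hat a\) is \(B\)-superior to \(a\) over \(\U\) if and only if
\begin{enumerate}
\item[(a)] \(\hat a_\theta>\max_{b\in B}b_\theta\) for all \(\theta\in\A\), and \(\hat a\) dominates a mixture of \(a\) and \(b\) for each \(b\in B\); or
\item[(b)] \(\hat a_\theta\ge a_\theta\) for all \(\theta\in\Rem\).
\end{enumerate}
If no rival dominates \(a\), then (a) alone is necessary and sufficient.

Over \(\U_\uparrow\), \(\hat a\) is \(B\)-superior to \(a\) if and only if either (b) holds, or \(\hat a\) dominates every rival and \(\hat a_\theta>\max_{b\in B}b_\theta\) for all \(\theta\in\A\).
\end{theorem}

\begin{proof}
See Appendix \ref{raproof}.
\end{proof}

Condition (b) cannot be omitted in general. With two states, \(a=(0,0)\), and the single rival \(b=(0,1)\), only a DM who is sure of the first state chooses \(a\). Then \(\hat a=(0,-1)\) is superior to \(a\), though it dominates no mixture.

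\subsection{Bounded Risk Aversion}

The designer in Theorem \ref{ra} gains nothing from learning that every DM has constant absolute risk aversion. She does gain from an upper bound on its level.

\begin{corollary}\label{bounded}
Suppose \(\U\) has a least risk-averse member \(\underline u\) and a most risk-averse member \(\bar u\). Then, in Theorem \ref{main}, it suffices to check \eqref{C} at \(\underline u\) and \eqref{D} at \(\bar u\), and \(\Theta^*\) can be computed from \(\bar u\) alone. In particular, \(B\)-superiority over \(\U\) is equivalent to \(B\)-superiority over \(\{\underline u,\bar u\}\).
\end{corollary}

\begin{proof}
By Jensen's inequality, \eqref{C} passes to more risk-averse utilities and \eqref{D} to less risk-averse ones. By Lemma \ref{merge} with \(d=a\), if a type with a finitely supported belief chooses \(a\), so does a type with utility \(\bar u\) and a belief with the same support.
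\end{proof}

With finitely many states, superiority over the whole class is thus a matter of finitely many linear inequalities in the weights.

\subsection{How Broad Can the Class of Utilities Be?}

Call \(\U\subseteq\U_\uparrow\) \emph{compact} if it is compact under uniform convergence on bounded intervals. Among such classes, Theorem \ref{main} cannot be extended at all.

\begin{theorem}\label{converse}
For a compact class \(\U\), the following are equivalent.
\begin{enumerate}
\item[(i)] For all \(\Theta\), \(a\), \(\hat a\), and \(B\), action \(\hat a\) is \(B\)-superior to \(a\) over \(\U\) if and only if it is a compromise or a differentiation.
\item[(ii)] That equivalence holds whenever there are two states and one rival \(b\), and neither of \(a\) and \(b\) dominates the other.
\item[(iii)] \(\U\) has a least and a most risk-averse member.
\item[(iv)] \(\U\) is directed.
\end{enumerate}
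\end{theorem}

\begin{proof}
See Appendix \ref{converseproof}.
\end{proof}

In particular, convexity is no substitute for directedness. Take \(u,v\in\U_{RA}\), neither more risk averse than the other, and let \(\U\) be the segment between them. Some triple has \(\rho_u(T)<\rho_v(T)\), and on it \(u\) is the only minimizer of \(\rho\) in \(\U\). On another triple \(v\) is the only minimizer. So (iii) fails, and the characterization breaks down already with two states and one rival.

\section{Applications}\label{apps}

\subsection{Relapse Penalties}

In the smoking example of \citet{PW}, not trying to quit pays \(0\), while an attempt pays \(a_S>0\) if it succeeds and \(a_F<0\) if it fails. They show that over \(\U_{RA}\) a robust policy can never penalize failure. Suppose instead that the policymaker knows that smokers are risk averse, but less so than \(\bar u(x)=1-e^{-rx}\), for some \(r>0\).

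\begin{remark}
A policy with \(\hat a_F<a_F\) is a robust improvement if and only if
\[\frac{1-e^{-r\hat a_S}}{1-e^{-ra_S}}\ \ge\ \frac{e^{-r\hat a_F}-1}{e^{-ra_F}-1}.\]
\end{remark}

Indeed, such a policy is not a compromise, by \eqref{LA}. By Corollary \ref{bounded}, it is a differentiation exactly when some \(\sigma_0\in(0,1]\) satisfies \(\sigma_0\bar u(\hat a_\theta)\ge\bar u(a_\theta)\) in both states, which is the displayed condition. So for every finite \(r\), a small enough penalty for relapse is safe when paired with a large enough reward for success. The left side is below \(1/(1-e^{-ra_S})\), however, so no reward offsets a large penalty.

\subsection{Elections with a Centrist}

To illustrate the difficulty with several rivals, \citet{PW} use two states and the actions \((1,0)\), \((0,1)\), and \((2/5,2/5)\). This menu is neither rich nor single-peaked. Read the actions as two partisan candidates and a centrist, facing risk-averse voters. By Theorem \ref{ra}, the party running \((1,0)\) can safely switch to \((\hat a_0,\hat a_1)\) exactly when
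\[\hat a_0>2/5,\qquad\hat a_1\ge0,\qquad\text{and}\qquad\hat a_0+\hat a_1\ge1.\]
The centrist's party can make no such trade across states. More generally, Theorem \ref{ra} and \eqref{LA} give the following.

\begin{remark}
If no rival dominates \(a\) and \(a\) is the unique best in no state, then \(\hat a\) is \(B\)-superior to \(a\) over \(\U_{RA}\) if and only if it dominates \(a\).
\end{remark}

\section{Variants and Generalizations}\label{variants}

\subsection{Infinitely Many Rivals}

Let \(B\) be any nonempty, uniformly bounded set of actions, and replace maxima over \(B\) by suprema throughout.

\begin{proposition}\label{infinite}
Action \(\hat a\) is \(B\)-superior to \(a\) over \(\U_{RA}\) if and only if either condition (a) of Theorem \ref{ra} holds, or \(\mu(\Low)=0\) for every type \((\mu,u)\) that chooses \(a\). If some type strictly chooses \(a\), then (a) alone is necessary and sufficient.
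\end{proposition}

\begin{proof}
See Appendix \ref{infiniteproof}.
\end{proof}

\subsection{Partly Known Beliefs}

With one rival \(b\) that does not dominate \(a\), Theorem \ref{main} says that superiority comes with a single number \(\lambda\ge0\) such that
\begin{equation}\label{single}
U(\hat a)-U(b)\ge\lambda\left[U(a)-U(b)\right]\quad\text{for every type.}
\end{equation}
Here \(\lambda=\lambda_b\le1\) for a compromise and \(\lambda=1/\sigma_0\ge1\) for a differentiation. A similar multiplier appears when the belief is known \citep[\S5.1]{PW}. One might therefore hope for \eqref{single} whenever beliefs range over a convex set. We do not characterize superiority in that setting, but we can rule out this answer.

\begin{proposition}
There are a finite state space, a line segment \(M\subset\Delta\), and actions \(a\), \(\hat a\), and \(b\) with the following property. When types range over \(M\times\U_{RA}\), action \(\hat a\) is \(\{b\}\)-superior to \(a\), but \eqref{single} holds for no real \(\lambda\).
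\end{proposition}

\begin{proof}
The states are \((i,j,k,\varepsilon)\in\{1,2\}^2\times\{1,2,3\}\times\{-1,1\}\). Let \(\mu_i\) be uniform on the twelve states with first coordinate \(i\), and let \(M\) consist of the convex combinations \(x_1\mu_1+x_2\mu_2\). Action \(c\) pays \(3j+\varepsilon\) if \(k\le s^c_{ij}\) and \(3j\) otherwise, where
\[s^a=\begin{pmatrix}0&1\\1&2\end{pmatrix},\qquad s^{\hat a}=\begin{pmatrix}1&0\\0&3\end{pmatrix},\qquad s^b=\begin{pmatrix}2&1\\1&0\end{pmatrix}.\]
With \(y_j\coloneqq2u(3j)-u(3j-1)-u(3j+1)\ge0\), we have
\[U(c)=\frac{u(3)+u(6)}{2}-\frac1{12}\sum_{i,j}s^c_{ij}x_iy_j.\]
Hence
\begin{align*}
f&\coloneqq12[U(a)-U(b)]=2(x_1y_1-x_2y_2),\\
g&\coloneqq12[U(a)-U(\hat a)]=(x_1-x_2)(y_1-y_2).
\end{align*}
Only a type with \(f\ge0\) and \(g>0\) could violate superiority. Such a type has \(x_1>x_2\) and \(y_1>y_2\), so \(0<g\le f/2\) and \(U(\hat a)>U(b)\). Thus \(\hat a\) is superior. But \eqref{single} requires \(\lambda\le1/2\) at belief \(\mu_1\) and utility \(u(t)=t+\min\{t,3\}\), and it requires \(\lambda\ge3/2\) at belief \(\mu_2\) and utility \(u(t)=t+\min\{t,6\}\).
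\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Theorem \ref{main} ``Only If'' Proof}\label{mainproof}

The first lemma is the dichotomy described in the text. It holds for every class \(\U\).

\begin{lemma}\label{dich}
Let \(\hat a\) be \(B\)-superior to \(a\), and take a type with \(U(a)>U(\hat a)\). If \(\Low\cap\A\ne\emptyset\), the type strictly chooses \(\hat a\). If \(\Low\cap\A=\emptyset\), it does not choose \(a\).
\end{lemma}

\begin{proof}
Let \((\mu,u)\) be the type. The set \(\Low\) is nonempty; take any \(\theta\in\Low\). Holding \(u\) fixed, move the belief along the segment from \(\mu\) to the point mass \(\delta_\theta\). We have \(U(a)>U(\hat a)\) at both ends, and hence throughout. The margin \(U(a)-\max_{b\in B}U(b)\) is continuous along the segment. It never vanishes, since a type at which it did would choose \(a\) but not \(\hat a\). So the margin at \(\mu\) is positive if \(\theta\in\A\) and negative otherwise. When it is positive, superiority implies that the type strictly chooses \(\hat a\).
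\end{proof}

The second lemma replaces several utilities with one.

\begin{lemma}\label{merge}
Fix \(d\in\{a,\hat a\}\). For \(i=1,\dots,k\), take states \(\theta_i\) (not necessarily distinct), utilities \(u_i\), and weights \(p_i>0\). Let \(X\) be the set of payoffs of \(a\), \(\hat a\), and the rivals in these states. If \(w\) is more risk averse on \(X\) than every \(u_i\), then there are \(s>0\) and a belief \(\mu\) with support \(\{\theta_1,\dots,\theta_k\}\) such that
\[\E_\mu\left[w(d_\theta)-w(c_\theta)\right]\ \ge\ s\sum_{i=1}^kp_i\left[u_i(d_{\theta_i})-u_i(c_{\theta_i})\right]\quad\text{for all }c\in B\cup\{a,\hat a\}.\]
If \(w\) is less risk averse on \(X\) than every \(u_i\), the same holds with the inequality reversed.
\end{lemma}

\begin{proof}
Write \(w=\phi_i\circ u_i\) on \(X\), with \(\phi_i\) an increasing concave bijection of \(\R\). Let \(s_i>0\) be the slope of a supporting line of \(\phi_i\) at \(u_i(d_{\theta_i})\). For every \(c\),
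\[w(d_{\theta_i})-w(c_{\theta_i})\ge s_i\left[u_i(d_{\theta_i})-u_i(c_{\theta_i})\right].\]
Take \(\mu=s\sum_i(p_i/s_i)\delta_{\theta_i}\), where \(s\) makes the total mass one. In the second case the \(\phi_i\) are convex and the inequalities reverse.
\end{proof}

\begin{proof}[Proof of necessity]
Let \(\hat a\) be \(B\)-superior to \(a\) over the directed class \(\U\).

\smallskip
\noindent\emph{Case 1: \(\Low\cap\A\ne\emptyset\).} We show that \(\hat a\) is a compromise. Point-mass beliefs give \(\hat a_\theta>\max_{b\in B}b_\theta\) on \(\A\). Fix \(b\), and let \(K_b\subseteq\R^2\) be the convex hull of the points
\[\big(u(\hat a_\theta)-u(a_\theta),\ u(\hat a_\theta)-u(b_\theta)\big),\qquad(\theta,u)\in\Theta\times\U.\]
Suppose some point of \(K_b\) has both coordinates negative. It is a convex combination arising from finitely many pairs \((\theta_i,u_i)\). Directedness supplies a \(w\in\U\) that is less risk averse than every \(u_i\) on the relevant payoffs. Lemma \ref{merge}, with \(d=\hat a\), then gives a type with \(U(\hat a)<U(a)\) and \(U(\hat a)<U(b)\), contrary to Lemma \ref{dich}.

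So \(K_b\) misses the open negative quadrant. By the separating hyperplane theorem, some \((\lambda_b,1-\lambda_b)\ge0\) has a nonnegative inner product with every point of \(K_b\). This is \eqref{C}.

\smallskip
\noindent\emph{Case 2: \(\Low\cap\A=\emptyset\).} We show that \(\hat a\) is a differentiation. This is vacuous if \(\Theta^*\) is empty, so assume it is not. Define \(z(\theta,u)\in\R\times\R^B\) by
\[z_0(\theta,u)\coloneqq u(a_\theta)-u(\hat a_\theta),\qquad z_b(\theta,u)\coloneqq u(a_\theta)-u(b_\theta).\]
For a finitely supported probability \(p\) on \(\Theta\times\U\), let \(z(p)\) be the mean of \(z\), and call \(p\) \emph{feasible} if \(z_b(p)\ge0\) for all \(b\). Every feasible \(p\) has \(z_0(p)\le0\). Otherwise Lemma \ref{merge}, with \(d=a\) and a more risk-averse \(w\in\U\), would give a type that chooses \(a\) and has \(U(a)>U(\hat a)\), contrary to Lemma \ref{dich}.

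Let \(S\ne\emptyset\) be the union of the supports of the feasible probabilities, and let \(K\) be the convex hull of \(z(S)\). Pick finitely many elements of \(S\) whose images affinely span the affine hull of \(K\). For each, pick a feasible probability whose support contains it, and let \(p^\circ\) be their average. Then \(p^\circ\) is feasible. Moreover, \(z(p^\circ)\) is a convex combination, with positive weights, of points of \(K\) that span its affine hull, so it lies in the relative interior of \(K\).

We use the following case of Theorem 28.2 in \citet{Rockafellar}. Suppose a linear function is maximized over a convex set \(K\subseteq\R^n\), subject to finitely many linear inequalities. If the supremum is finite and some point in the relative interior of \(K\) satisfies the inequalities, then there are nonnegative multipliers for which the Lagrangian has the same supremum over \(K\). Apply this to the maximization of \(z_0\) subject to \(z_b\ge0\) for all \(b\), whose value is at most zero. We obtain \(\kappa_b\ge0\) with
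\[z_0+\sum_{b\in B}\kappa_bz_b\le0\quad\text{on }K.\]
With \(\sigma_0=1/(1+\sum_b\kappa_b)\) and \(\sigma_b=\sigma_0\kappa_b\), this says that the inequality in \eqref{D} holds at every \((\theta,u)\in S\).

Finally, take any \(\theta\in\Theta^*\) and \(u\in\U\). Some type \((\mu,v)\) chooses \(a\), where \(\mu\) has a finite support that contains \(\theta\). Let \(w\in\U\) be more risk averse than both \(u\) and \(v\) on the payoffs that occur on this support. By Lemma \ref{merge} with \(d=a\), a type with utility \(w\) and a belief with the same support chooses \(a\). So \((\theta,w)\in S\), and the inequality in \eqref{D} holds at \((\theta,w)\). As \(u\) is less risk averse than \(w\) on the payoffs in state \(\theta\), Jensen's inequality shows that it holds at \((\theta,u)\).
\end{proof}

\subsection{Theorem \ref{ra} Proof}\label{raproof}

\begin{proof}
Each class in the statement is directed and contains \(u_r(x)=-e^{-rx}\) for all \(r>0\). We translate the two conditions of Theorem \ref{main}.

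First, \(\Theta^*=\Rem\). Suppose a type that chooses \(a\) has a finitely supported belief concentrated on the states that remain before some round. It puts no mass on the states deleted in that round, or it would strictly prefer that round's rival. By induction, \(\Theta^*\subseteq\Rem\).

Conversely, take \(\theta^\circ\in\Rem\). Each rival either equals \(a\) on \(\Rem\) or pays less than \(a\) somewhere in \(\Rem\). Let \(F\subseteq\Rem\) consist of \(\theta^\circ\) and one such state for each rival of the second kind. Give each \(\theta\in F\) probability proportional to \(e^{ra_\theta}\). With utility \(u_r\), the difference \(U(a)-U(b)\) is a positive multiple of
\[\sum_{\theta\in F}\left(e^{r(a_\theta-b_\theta)}-1\right).\]
This sum is zero for rivals of the first kind and tends to infinity with \(r\) for the others. For large \(r\) the type chooses \(a\), so \(\theta^\circ\in\Theta^*\).

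Second, \(\hat a\) is a differentiation if and only if (b) holds. Condition (b) is \eqref{D} with \(\sigma_0=1\). Conversely, \eqref{D} at \(u_r\) implies \(\sigma_0e^{r(a_\theta-\hat a_\theta)}\le1\) on \(\Rem\) for every \(r>0\), which gives (b).

Third, if \(\U_{CARA}\subseteq\U\subseteq\U_{RA}\), then \(\hat a\) is a compromise if and only if (a) holds: use the linear utility for one direction and Jensen's inequality for the other. If no rival dominates \(a\), then \(\Rem=\Theta\), and (b) implies (a).

Finally, let \(\U=\U_\uparrow\). If \(\hat a\) is a compromise with some \(\lambda_b>0\), then \eqref{C} at \(u(x)=e^{rx}\) implies \(\lambda_be^{r(a_\theta-\hat a_\theta)}\le1\) for all \(\theta\) and \(r>0\), so (b) holds. And \eqref{C} holds with every \(\lambda_b=0\) exactly when \(\hat a\) dominates every rival.
\end{proof}

\subsection{Theorem \ref{converse} Proof}\label{converseproof}

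Clearly (iii) implies (iv) and (i) implies (ii). Theorem \ref{main} shows that (iv) implies (i). It remains to derive (iii) from (ii), which we now assume. The ratio \(\rho_u(T)\) is jointly continuous in \(u\) and \(T\), so we may define
\[\underline\rho(T)\coloneqq\min_{u\in\U}\rho_u(T)\quad\text{and}\quad\bar\rho(T)\coloneqq\max_{u\in\U}\rho_u(T).\]
We must find one utility that attains every minimum and one that attains every maximum.

\begin{claim}\label{pairs}
If \(\underline\rho(T)+\underline\rho(T')=1\), some \(u\in\U\) attains both minima. If \(\bar\rho(T)+\bar\rho(T')=1\), some \(u\in\U\) attains both maxima.
\end{claim}

\begin{proof}
Suppose the first statement fails. By compactness, \(\min_u[\rho_u(T)+\rho_u(T')]>1\). This minimum is continuous in \(T\), so lowering the middle point of \(T\) slightly gives a triple \(T''\) with
\[\underline\rho(T'')+\underline\rho(T')<1<\rho_u(T'')+\rho_u(T')\quad\text{for all }u\in\U.\]
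On the states \(0\) and \(1\), set \((b_0,\hat a_0,a_0)=T''\) and \((a_1,\hat a_1,b_1)=T'\). Neither of \(a\) and \(b\) dominates the other, so \(\Theta^*=\Theta\). For a given \(u\), \eqref{C} reads
\[1-\rho_u(T')\le\lambda_b\le\rho_u(T'').\]
This has a solution for each \(u\), and \(\hat a_0>b_0\). By Theorem \ref{main}, \(\hat a\) is superior over each \(\{u\}\), and so over \(\U\). But no \(\lambda_b\) works for all \(u\), so \(\hat a\) is not a compromise. Nor is it a differentiation, as \(a_0\) exceeds both \(\hat a_0\) and \(b_0\). This contradicts (ii).

If the second statement fails, raise the middle point of \(T\) slightly to obtain
\[\rho_u(T'')+\rho_u(T')<1<\bar\rho(T'')+\bar\rho(T')\quad\text{for all }u\in\U.\]
Set \((b_0,a_0,\hat a_0)=T''\) and \((\hat a_1,a_1,b_1)=T'\). Now \eqref{D} reads \(\rho_u(T'')\le\sigma_0\le1-\rho_u(T')\), which can be solved for each \(u\) but not for all \(u\) at once. So \(\hat a\) is superior but is not a differentiation. Nor is it a compromise, as \(\hat a_1\) is below both \(a_1\) and \(b_1\). This again contradicts (ii).
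\end{proof}

Call \(x_0<\dots<x_n\), with \(n\ge2\), a \emph{grid} if \(\underline\rho(x_{i-1},x_i,x_{i+1})=1/2\) for \(0<i<n\). On a grid, the sequence \(i\mapsto v(x_i)\) is concave for every \(v\in\U\).

\begin{claim}\label{affine}
For every grid there is \(u\in\U\) such that \(i\mapsto u(x_i)\) is affine. This \(u\) is less risk averse on the grid than every member of \(\U\).
\end{claim}

\begin{proof}
The second sentence follows from the first, because concavity gives \(\rho_v(x_i,x_j,x_k)\ge(j-i)/(k-i)\) for all \(v\in\U\) and \(i<j<k\).

We prove the first by induction on \(n\). For \(n=2\), take a minimizer of \(\rho_u(x_0,x_1,x_2)\). For \(n\ge3\), the induction hypothesis for the grids \(x_0,\dots,x_{n-1}\) and \(x_1,\dots,x_n\) gives
\[\underline\rho(x_0,x_1,x_{n-1})=\frac1{n-1}\quad\text{and}\quad\underline\rho(x_1,x_{n-1},x_n)=\frac{n-2}{n-1}.\]
These sum to one, so by Claim \ref{pairs} some \(u\) attains both. A concave sequence that meets its chord at an interior point is affine. Thus \(u(x_i)\) is affine on \(\{0,\dots,n-1\}\) and on \(\{1,\dots,n\}\). These sets share at least two indices, so it is affine throughout.
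\end{proof}

\begin{claim}\label{exist}
For all \(N>0\) and \(n\ge2\), there is a grid with \(x_0=-N\) and \(x_n=N\).
\end{claim}

\begin{proof}
For \(x\le z\), let
\[m(x,z)\coloneqq\max_{u\in\U}u^{-1}\!\left(\frac{u(x)+u(z)}2\right).\]
The maximum is attained, as the certainty equivalent is continuous in \(u\). The function \(m\) is nondecreasing in each argument, and \(m(x,x)=x\). If \(x<z\), then \(x<m(x,z)<z\) and \(\underline\rho(x,m(x,z),z)=1/2\).

The vectors \(-N=x_0\le x_1\le\dots\le x_n=N\) form a complete lattice. Replacing every interior \(x_i\) by \(m(x_{i-1},x_{i+1})\) is a monotone map of this lattice into itself, so by Tarski's theorem it has a fixed point. At a fixed point, two adjacent gaps are both zero or both positive. The gaps sum to \(2N\), so all are positive, and the fixed point is a grid.
\end{proof}

\begin{proof}[Completion of the proof]
Fix \(N\). For each \(n\), take a grid from Claim \ref{exist} and a utility \(u_n\) from Claim \ref{affine}. Along a subsequence, \(u_n\) converges to some \(u^N\in\U\), uniformly on \([-N,N]\). The increment of \(u_n\) between adjacent grid points is \([u_n(N)-u_n(-N)]/n\), which tends to zero. So the largest such increment of \(u^N\) also tends to zero. The inverse of \(u^N\) is uniformly continuous on \(u^N([-N,N])\), and therefore the largest gap of the grid tends to zero.

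Every triple \(T\) in \([-N,N]\) is thus a limit of triples \(T_n\) from these grids. For each \(v\in\U\), Claim \ref{affine} gives \(\rho_{u_n}(T_n)\le\rho_v(T_n)\), and so \(\rho_{u^N}(T)\le\rho_v(T)\). Any limit point of \(u^N\) as \(N\to\infty\) is a least risk-averse member of \(\U\).

To obtain a most risk-averse member, define grids using \(\bar\rho\) and define \(m\) using a minimum. The sequences \(v(x_i)\) are then convex. The second half of Claim \ref{pairs} replaces the first, and the same argument goes through with the inequalities between ratios reversed.
\end{proof}

\subsection{Proposition \ref{infinite} Proof}\label{infiniteproof}

\begin{proof}
\((\Leftarrow)\) Under the second condition, every type that chooses \(a\) has \(U(\hat a)\ge U(a)\), and we are done. Assume (a). By Jensen's inequality \eqref{C} holds, so weak choice is preserved. Also \eqref{LA} holds, since \(\sup_bb_\theta\le\hat a_\theta<a_\theta\) on \(\Low\).

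Suppose some type has \(U(a)>V\ge U(\hat a)\), where \(V\coloneqq\sup_bU(b)\). Then \(\mu(\Low)>0\). Take rivals \(b^n\) with \(U(b^n)\to V\), with weights \(\lambda_n\) from \eqref{C}, and let
\[h_n(\theta)\coloneqq u(\hat a_\theta)-\lambda_nu(a_\theta)-(1-\lambda_n)u(b^n_\theta)\ge0.\]
We have
\[0\le\E_\mu h_n\le[V-U(b^n)]-\lambda_n[U(a)-V],\]
so \(\lambda_n\to0\) and \(\E_\mu h_n\to0\). But for \(\theta\in\Low\subseteq\A\),
\[\liminf_nh_n(\theta)\ge u(\hat a_\theta)-u\Big(\sup_{b\in B}b_\theta\Big)>0,\]
which contradicts Fatou's lemma. So strict choice is preserved as well.

\smallskip
\noindent\((\Rightarrow)\) Since \(B\) is uniformly bounded, \(\sup_bU(b)\) is Lipschitz along segments of beliefs, and Lemma \ref{dich} holds with the same proof.

If \(\Low\cap\A\ne\emptyset\), then for each \(b\), no risk-neutral type strictly prefers both \(a\) and \(b\) to \(\hat a\). Separation in the plane, as in Case 1 above, shows that \(\hat a\) dominates a mixture of \(a\) and \(b\). Point-mass beliefs give the rest of (a).

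If \(\Low\cap\A=\emptyset\), suppose that \((\mu,u)\) chooses \(a\) and \(\mu(\Low)>0\). For \(r>0\), let \(v=-e^{-ru}\in\U_{RA}\), and let \(\nu\) have density \(Ce^{ru(a_\theta)}\) with respect to \(\mu\), where \(C>0\) normalizes. For every action \(c\),
\[\frac1C\,\E_\nu[v(a_\theta)-v(c_\theta)]=\E_\mu\left[e^{r(u(a_\theta)-u(c_\theta))}-1\right]\ge r\,\E_\mu[u(a_\theta)-u(c_\theta)].\]
So \((\nu,v)\) chooses \(a\). For \(c=\hat a\), the middle term tends to infinity with \(r\). For large \(r\), then, this type also strictly prefers \(a\) to \(\hat a\), contrary to Lemma \ref{dich}.

Finally, a type that strictly chooses \(a\) still does so after a little mass is moved to any given state. If there is such a type, the second condition forces \(\Low=\emptyset\), which implies (a).
\end{proof}

\end{document}
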